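\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\DeclareMathOperator{\id}{id}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\chUnit}{\check{\mathbf{1}}}
\newcommand{\chA}{\check{A}}
\newcommand{\chDelta}{\check{\Delta}}
\newcommand{\dg}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\blank}{\,\textrm{--}\,}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\msD}{\mathscr{D}}
\newcommand{\msU}{\mathscr{U}}

\title{A direct construction of the Drinfeld double of a partial compact quantum group}
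\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Commer and Konings proved that the Drinfeld double of a partial compact quantum group is a partial $*$-algebraic quantum group. We give an elementary proof of this theorem, and of its version without involution. It rests on the fact that the canonical maps stay bijective when one leg takes values in a module. Neither the duality theory of weak multiplier Hopf algebras nor any modular theory is used.
\end{abstract}

\maketitle

\section*{Introduction}

Partial compact quantum groups, due to De Commer and Timmermann \cite{DCT15}, extend Hayashi's compact face algebras to infinite object sets. They allow one to study rigid tensor C$^*$-categories with the methods of compact quantum groups, and one of the most useful of these methods is the Drinfeld double.

Doubles have been constructed for compact quantum groups \cite{PW90}, for face algebras \cite{Hay94}, for finite-dimensional weak Hopf algebras \cite{Nen02} and for paired multiplier Hopf algebras \cite{DrVD01,DeVD04}. De Commer and Konings \cite{DCK22} introduced \emph{partial ($*$-)algebraic quantum groups}, and their main theorem states that if $A$ is one of compact type, then its double is again a partial ($*$-)algebraic quantum group. Zhou and Wang \cite{ZW} consider doubles for pairings of general weak multiplier Hopf algebras. We have not had access to the details of their work, and the comparisons below are with \cite{DCK22}.

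The proof in \cite{DCK22} has three substantial ingredients. The dual $\chA$ is obtained from the duality theory of weak multiplier Hopf algebras \cite{VDW17}. Multiplicativity of the coproduct is checked by a computation with eight Sweedler legs. Positivity of the invariant functional is deduced from the modular automorphism of the double, and so depends on the modular theory of $A$ and $\chA$.

We prove the same theorem (Theorems \ref{TheoDouble} and \ref{TheoStar}) without these ingredients. Our tool is Lemma \ref{LemCan}, on canonical maps with coefficients in a module, which is applied three times.
\begin{itemize}
\item With coefficients in $\chA$, the canonical maps of $A$ are inverse to those of $\chA$. This gives the dual.
\item Two of these maps, $P$ and $Q$, can be restricted to one and the same domain, and the double is defined by identifying $P(z)$ with $Q(z)$. In this form the relation contains no antipode, and the coproduct respects it because it can be used first in one leg and then in the other. Applying the counit to $P$ and $Q$ gives the counit of the double, and applying the Haar functional gives positivity.
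\item Each canonical map of the double is a canonical map of $\chA$ followed by one of $A$, both with coefficients in the double.
\end{itemize}
Apart from the definitions, we import only the elementary properties of the antipode of $A$ recalled in Section \ref{SecCompact}.

The individual devices have precedents. The antipode-free form of the relation is classical for Hopf algebras \cite{Maj95}, and Drabant and Van Daele \cite{DrVD01} build the double from two bijections like our $P$ and $Q$. Composing canonical maps is modelled on the composition of Hopf monads \cite[Corollary 4.7]{BLV11}. Lemma \ref{LemFaith} and the formulas for the dual follow Van Daele \cite{VD98}, and Lemma \ref{LemDual} adapts an argument for co-Frobenius coalgebras \cite{BDGN98}. Proving positivity through a conditional expectation is familiar from compact quantum groups. Our contribution is to arrange these so that the base units, which cause the difficulties in the partial setting, are handled by a single lemma.

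The paper has three sections. The \emph{first section} fixes the definitions and proves three general lemmas. The \emph{second section} constructs the dual in the compact case. The \emph{third section} constructs the double. The further results of \cite{DCK22}, such as the modular data of the double and its Yetter--Drinfeld modules, are neither needed nor reproved.

\section{Partial algebraic quantum groups}

\subsection{Regular partial multiplier Hopf algebras}

A complex algebra $H$ has \emph{local units} if each finite subset has a left unit and a right unit in $H$. A left module $V$ is \emph{unital} if $HV=V$. In the presence of local units, such a module satisfies $H\otimes_HV\cong V$, and the action extends to the multiplier algebra $M(H)$.

Fix a set $I$. By an \emph{$I^2$-partial algebra} we mean an algebra $H$ with local units, together with orthogonal idempotents $\Unit^r_t\in M(H)$, possibly zero, such that
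\[
H=\bigoplus_{r,s,t,u\in I}H\dg rstu,\qquad H\dg rstu=\Unit^r_tH\Unit^s_u .
\]
We call $\dg rstu$ the \emph{degree}, and put $\Unit^r=\sum_t\Unit^r_t$, $\Unit_t=\sum_r\Unit^r_t$ and $E=\sum_k\Unit_k\otimes\Unit^k$.

Given a homomorphism $\Delta:H\to M(H\otimes H)$, written $\Delta(x)=x_{(1)}\otimes x_{(2)}$, we form $H^{\op}$ by reversing the product and interchanging the columns of the degree. We form $H^{\cop}$ by flipping $\Delta$ and interchanging the rows. These two and $H^{\op,\cop}$ are the \emph{mirror images} of $H$.

\begin{Def}\label{DefHopf}
A \emph{regular $I$-partial multiplier Hopf algebra} is an $I^2$-partial algebra $H$ with a homomorphism $\Delta:H\to M(H\otimes H)$, a functional $\varepsilon$ and an anti-automorphism $S$, subject to the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item If $x$ has degree $\dg rstu$, then $\Delta(x)=(\Unit^r\otimes\Unit_t)E\Delta(x)E(\Unit^s\otimes\Unit_u)$.
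\item The \emph{canonical map} $x\otimes y\mapsto\Delta(x)(1\otimes y)$ is a bijection $\bigoplus_uH\Unit_u\otimes\Unit_uH\to E(H\otimes H)$, and the same holds for the three mirror images.
\item $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$.
\item $(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta$. Moreover, $\varepsilon$ is supported in the degrees with equal rows, is non-zero on each $H\Unit_r$ and each $\Unit_rH$, and satisfies $\varepsilon(xy)=\varepsilon(x)\varepsilon(y)$ for $x\in H\Unit^s_u$ and $y\in\Unit^s_uH$.
\item If $x$ has degree $\dg rstu$, then $S(x)$ has degree $\dg utsr$, and
\[
S(x_{(1)})x_{(2)}=\varepsilon(x)\Unit_u,\qquad x_{(1)}S(x_{(2)})=\varepsilon(x)\Unit^r .
\]
\end{enumerate}
\end{Def}

By (H1) and (H2) we have $\Delta(H)(H\otimes H)=E(H\otimes H)$, and similarly on the other side. Hence $\Delta$ extends to multipliers with $\Delta(1)=E$, which gives meaning to (H3). Slices and the identities in (H5) are read as multipliers. The mirror images satisfy the same axioms, with antipode $S^{-1}$ for $H^{\op}$ and $H^{\cop}$.

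This is the notion of \cite{DCK22}, where $\Delta(x)$ is viewed by restriction as a multiplier of $H\otimes^IH=E(H\otimes H)E$. There, local units and the antipode are consequences of the axioms, by \cite{VDW15}, and only the weaker properties of non-degeneracy and idempotency are imposed. For the dual and the double we will verify everything in Definition \ref{DefHopf} directly.

\begin{Lem}\label{LemCan}
Let $V$ be a unital left and $W$ a unital right $H$-module. For any values of the free indices, the following maps are bijective:
\begin{align}
\bigoplus_uH\dg rstu\otimes\Unit^l_uV&\to\bigoplus_kH\dg rskl\otimes\Unit^k_tV,& x\otimes v&\mapsto x_{(1)}\otimes x_{(2)}v,\label{EqCan1}\\
\bigoplus_sH\dg rstu\otimes\Unit^s_lV&\to\bigoplus_k\Unit^r_kV\otimes H\dg kltu,& x\otimes v&\mapsto x_{(1)}v\otimes x_{(2)},\label{EqCan2}\\
\bigoplus_tH\dg rstu\otimes W\Unit^k_t&\to\bigoplus_lH\dg rskl\otimes W\Unit^l_u,& x\otimes w&\mapsto x_{(1)}\otimes wx_{(2)}.\label{EqCan3}
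\end{align}
The last two have the inverses $v\otimes x\mapsto x_{(2)}\otimes S^{-1}(x_{(1)})v$ and $x\otimes w\mapsto x_{(1)}\otimes wS^{-1}(x_{(2)})$.
\end{Lem}

\begin{proof}
For $V=H$, the maps \eqref{EqCan1} are defined by (H1), and their direct sum is the bijection in (H2). They are right $H$-linear in the second leg, so applying $\blank\otimes_HV$ proves the general case. The maps \eqref{EqCan2} and \eqref{EqCan3} are \eqref{EqCan1} for $H^{\cop}$ and $H^{\op}$. By (H5), the proposed inverses take values in the right spaces, and they are right inverses because
\begin{equation}\label{EqAnti}
x_{(2)}S^{-1}(x_{(1)})\otimes x_{(3)}=E(1\otimes x),\qquad x_{(1)}\otimes S^{-1}(x_{(3)})x_{(2)}=(x\otimes1)E .
\end{equation}
\end{proof}

\subsection{Invariant functionals}

\begin{Def}
A functional $\varphi$ on $H$ is \emph{left invariant} if it is supported in the degrees with equal columns and $(\id\otimes\varphi)\Delta(x)=\varphi(x)\Unit^r$ for $x\in\Unit^rH$. It is \emph{right invariant} if it is left invariant on $H^{\cop}$. It is \emph{faithful} if each of $\varphi(xH)=0$ and $\varphi(Hx)=0$ implies $x=0$.

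We call $H$ an \emph{$I$-partial algebraic quantum group} if it has a faithful left invariant and a faithful right invariant functional. We call it an \emph{$I$-partial $*$-algebraic quantum group} if in addition $H$ is a $*$-algebra, the $\Unit^r_t$ are self-adjoint, $\Delta$ preserves $*$, and the left invariant functional can be chosen positive.
\end{Def}

\begin{Lem}\label{LemFaith}
A left invariant functional $\varphi$ which is non-zero on each $H\Unit_u$ is faithful.
\end{Lem}

\begin{proof}
Let $N=\{x\mid\varphi(Hx)=0\}$, a left ideal on which $\varphi$ vanishes. Take $x\in N$ and $y\in H$. Since $(H\otimes H)E=(H\otimes1)\Delta(H)$, invariance gives
\[
(\id\otimes\varphi)\bigl((H\otimes H)\Delta(x)\bigr)=(\id\otimes\varphi)\bigl((H\otimes1)\Delta(Hx)\bigr)=0 .
\]
Thus $\Delta(x)(y\otimes1)\in H\otimes N$, and so
\[
0=\varphi\bigl(S(x_{(1)}y)x_{(2)}\bigr)=\sum_u\varepsilon(x\Unit_u)\varphi(S(y)\Unit_u).
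\]
As $y$ is arbitrary, all $\varepsilon(x\Unit_u)$ vanish. Hence $\varepsilon(N)=0$. But then $xy=(\id\otimes\varepsilon)(\Delta(x)(y\otimes1))=0$ for all $y$, so $x=0$. For the other half of faithfulness, pass to $H^{\op}$.
\end{proof}

\subsection{Quantum groups of compact type}\label{SecCompact}

A partial ($*$-)algebraic quantum group $A$ is of \emph{compact type} if all $\Unit^r_t$ belong to $A$. In the $*$-case one speaks of a \emph{partial compact quantum group}. We then have $\varepsilon(\Unit^r_r)=1$ by (H4). We use the following standard identities, the last one in the $*$-case, see \cite[Section 1]{DCT15} or \cite[Section 4]{VDW15}:
\[
S(\Unit^r_t)=\Unit^t_r,\qquad \Delta(S(a))=S(a_{(2)})\otimes S(a_{(1)}),\qquad \varepsilon\circ S=\varepsilon,\qquad S(S(a)^*)^*=a .
\]
In particular, if $\varphi$ is faithful and left invariant, then $\varphi\circ S^{\pm1}$ is faithful and right invariant.

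Write $\Delta(a)=\sum_{k,l}\Delta_{kl}(a)$ with $\Delta_{kl}(a)=(\Unit_k\otimes1)\Delta(a)(\Unit_l\otimes1)$. By (H2), this sum is finite as soon as $k$ or $l$ is fixed. A Sweedler expression in $a\in A$ is therefore a finite sum if, between any two consecutive legs, one of the two indices is confined to a finite set. Below, this is ensured by multiplying a leg with an element of $A$ or of a unital module, or by applying a functional supported in finitely many degrees.

The next lemma is contained in \cite[Section 3.1]{DCK22}. We use $\varphi\circ S$ in its proof, which avoids having to find a positive right invariant functional first.

\begin{Lem}\label{LemHaar}
A partial compact quantum group has a faithful positive left invariant functional $\varphi$ which is \emph{normalized}, meaning that $\varphi(\Unit^r_s)=1$ whenever $\Unit^r_s\neq0$. Any such $\varphi$ equals $\varphi\circ S$, and is thus right invariant.
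\end{Lem}

\begin{proof}
Let $\varphi$ be faithful, positive and left invariant. By the Cauchy--Schwarz inequality, $\varphi(a^*b)$ is an inner product, so $\gamma_s=\varphi(\Unit^s_s)>0$. Invariance applied to $\Unit^r_s$ gives $\gamma_s\Unit^r_s=\varphi(\Unit^r_s)\Unit^r_s$. Hence $\sum_s\gamma_s^{-1}\varphi(\blank\Unit_s)$ is normalized, and it is still faithful, positive and left invariant.

If $\varphi$ is normalized, so is $\psi=\varphi\circ S$. For non-zero $a$ of degree $\dg rrss$ we then get
\[
\varphi(a)=\varphi(a)\psi(\Unit^r_s)=(\psi\otimes\varphi)\Delta_{ss}(a)=\psi(a)\varphi(\Unit^s_s)=\psi(a).\qedhere
\]
\end{proof}

\section{Duality in the compact case}

From now on, $A$ is an $I$-partial algebraic quantum group of compact type, with any faithful left invariant functional $\varphi$ and any faithful right invariant functional $\psi$.

\subsection{The dual algebra}

Let $A^\circ$ be the space of functionals on $A$ supported in finitely many degrees, and let $A^\circ\dg rstu$ be the linear dual of $A\dg trus$. With the product $(\omega\chi)(x)=\omega(x_{(1)})\chi(x_{(2)})$, this is an $I^2$-partial algebra containing its base units $\chUnit^r_t=\varepsilon(\Unit_t\blank\Unit_r)$. It is also a unital $A$-bimodule:
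\[
a\la\omega\ra b=\omega(b\blank a),\qquad A^\circ\dg rstu=\Unit^r_s\la A^\circ\ra\Unit^t_u .
\]

Put $\widehat b=\varphi(\blank b)$ and $\chA=\{\widehat b\mid b\in A\}$. The map $b\mapsto\widehat b$ is a bijection from $A\dg rstu$ onto $\chA\dg rtsu$, and $a\la\widehat b=\widehat{ab}$. By \eqref{EqAnti} we have $\Delta(x)(1\otimes b)=\Delta(xb_{(2)})(S^{-1}(b_{(1)})\otimes1)$. Applying $\id\otimes\varphi$ and using $\sum_r\Unit^rS^{-1}(b_{(1)})\otimes b_{(2)}\Unit^r=S^{-1}(b_{(1)})\otimes b_{(2)}$, we find
\begin{equation}\label{EqStrong}
x_{(1)}\varphi(x_{(2)}b)=S^{-1}(b_{(1)})\varphi(xb_{(2)}).
\end{equation}
In particular,
\begin{equation}\label{EqProd}
\omega\,\widehat b=\omega(S^{-1}(b_{(1)}))\,\widehat{b_{(2)}},\qquad\omega\in A^\circ .
\end{equation}

\begin{Lem}\label{LemDual}
We have $\chA=\varphi(\blank A)=\varphi(A\blank)=\psi(\blank A)=\psi(A\blank)$. This space is a two-sided ideal and an $A$-sub-bimodule of $A^\circ$, and it has local units.
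\end{Lem}

\begin{proof}
All four spaces are graded and separate the points of $A$. By \eqref{EqProd}, $L=\varphi(\blank A)$ is a left ideal.

Let $N\subseteq A^\circ$ be any graded subspace separating points. A finite subset $F\subseteq L$ has a left unit $e$ which is a finite sum of elements $\chUnit^r_t$. By \eqref{EqProd}, the products $\omega\chi$ with $\chi\in F$ and $\omega$ of a given degree depend on only finitely many values of $\omega$. We can therefore replace each summand of $e$ by an element of $N$ of the same degree which takes the same values there. So $F$ has a left unit in $N$.

Passing to mirror images, the same is true for $L=\varphi(A\blank)$, and the right-handed statements are true for $N=\psi(\blank A)$ and $N=\psi(A\blank)$. For any such $L$ and $N$ we obtain $L=NL=N$, and all claims follow.
\end{proof}

\subsection{The dual quantum group}

For $\omega\in A^\circ$ and $b,x,y\in A$, we define
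\[
\chDelta(\omega)(x\otimes y)=\omega(yx),\qquad\check\varepsilon(\omega)=\omega(1),\qquad\check S(\omega)=\omega\circ S^{-1},\qquad\check\varphi(\widehat b)=\varepsilon(b)=\check\psi(\psi(b\blank)),
\]
where $\omega(1)=\sum_{r,t}\omega(\Unit^r_t)$. These are the conventions of \cite{DCK22}. Note that the dual of $A^{\op}$ is $\chA^{\cop}$, and that the dual of $A^{\cop}$ is $\chA^{\op}$.

A functional on $A\otimes A$ can be convolved with an element of $A^\circ$, in either variable and on either side. By \eqref{EqStrong},
\begin{equation}\label{EqDualCan}
\chDelta(\omega)(\widehat b\otimes1)=\widehat{b_{(2)}}\otimes S^{-1}(b_{(1)})\la\omega\ \in\ \chA\otimes A^\circ .
\end{equation}
This formula and its mirror images show that $\chDelta(\omega)$ is a multiplier of $\chA\otimes\chA$. Since $\Delta$ is multiplicative, $\chDelta:A^\circ\to M(\chA\otimes\chA)$ is a homomorphism. By (H4) for $A$,
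\begin{equation}\label{EqDualUnit}
\chDelta(\chUnit^r_t)=\sum_k\chUnit^r_k\otimes\chUnit^k_t .
\end{equation}

\begin{Prop}\label{PropDual}
With the above structure, $\chA$ is an $I$-partial algebraic quantum group, with faithful left invariant functional $\check\varphi$ and faithful right invariant functional $\check\psi$.
\end{Prop}

\begin{proof}
By symmetry, it suffices to prove one statement in each family of mirror images. Let $\omega,\chi,\theta\in\chA$.

(H1) follows from \eqref{EqDualUnit}.

(H2). The right hand side of \eqref{EqDualCan} is, up to $b\mapsto\widehat b$, the inverse of \eqref{EqCan2} for $V=\chA$. Summed over the free indices, that inverse is a bijection
\[
\bigoplus_k(\Unit_k\la\chA)\otimes\Unit^kA\to\bigoplus_sA\Unit^s\otimes(\Unit^s\la\chA).
\]
Under $b\mapsto\widehat b$ the two sides become $\bigoplus_k\chA\chUnit^k\otimes\chUnit^k\chA$ and $\bigoplus_s\chUnit_s\chA\otimes\chUnit^s\chA$, which is (H2) for $\chA^{\cop}$.

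(H3). Multiply the two iterated coproducts of $\omega$ by $\theta\otimes1\otimes1$ on the left and by $1\otimes1\otimes\chi$ on the right. Both become the functional $x\otimes y\otimes z\mapsto\theta(x_{(1)})\omega(z_{(1)}yx_{(2)})\chi(z_{(2)})$.

(H4). Putting $y=1$ in $\omega(yx_{(1)})\chi(x_{(2)})$ gives the counit identity. The support condition is clear, and $\check\varepsilon$ is non-zero in degree $\dg rrrr$ because $\Unit^r_r\neq0$. For $\omega\in\chA\chUnit^s_u$ and $\chi\in\chUnit^s_u\chA$ we have $(\omega\chi)(1)=\sum_k\omega(\Unit_k)\chi(\Unit^k)=\omega(1)\chi(1)$, since only $k=s=u$ can contribute.

(H5). The map $\check S$ is an anti-automorphism of $A^\circ$. It maps $\chA$ onto $\chA$ by Lemma \ref{LemDual}, applied with $\psi=\varphi\circ S^{-1}$. Its effect on degrees is read off from
\begin{equation}\label{EqSAct}
\check S(a\la\omega\ra b)=S(b)\la\check S(\omega)\ra S(a).
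\end{equation}
For $\omega\in\chA\chUnit_u$, we get from \eqref{EqAnti} that
\[
\bigl(\check S(\omega_{(1)})\omega_{(2)}\chi\bigr)(x)=\omega(x_{(2)}S^{-1}(x_{(1)}))\chi(x_{(3)})=\sum_k\omega(\Unit_k)\chi(\Unit^kx)=\check\varepsilon(\omega)(\chUnit_u\chi)(x).
\]

Finally, $b\mapsto\widehat b$ transposes degrees, so $\check\varphi$ has the required support. For $a\in\Unit^rA$, that is $\widehat a\in\chUnit^r\chA$, formula \eqref{EqDualCan} gives
\[
(\id\otimes\check\varphi)\bigl(\chDelta(\widehat a)(\widehat b\otimes1)\bigr)=\varepsilon(S^{-1}(b_{(1)})a)\,\widehat{b_{(2)}}=\varepsilon(a)\,\widehat{\Unit^rb}=\check\varphi(\widehat a)\,\chUnit^r\,\widehat b .
\]
So $\check\varphi$ is left invariant. It takes the value $1$ on $\widehat{\Unit^s_s}$, and is thus faithful by Lemma \ref{LemFaith}. The functional $\check\psi$ is $\check\varphi$ for $A^{\op,\cop}$.
\end{proof}

\begin{Prop}\label{PropDualStar}
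Let $A$ be a partial compact quantum group, with $\varphi$ as in Lemma \ref{LemHaar}. Then $\omega^*(x)=\overline{\omega(S(x)^*)}$ makes $A^\circ$ a $*$-algebra and $\chA$ a partial $*$-algebraic quantum group, with $\check\varphi$ positive.
\end{Prop}

\begin{proof}
The map $x\mapsto S(x)^*$ is an antilinear involution which preserves the product and flips the coproduct. Hence $A^\circ$ is a $*$-algebra and $\chDelta$ preserves $*$. By definition,
\begin{equation}\label{EqStarAct}
(a\la\omega\ra b)^*=S^{-1}(a^*)\la\omega^*\ra S^{-1}(b^*).
\end{equation}
So $*$ interchanges the columns of the degree, and the $\chUnit^r_t$ are self-adjoint. As $\varphi$ is positive and $S$-invariant, we have $(\widehat b)^*=\widehat{S^{-1}(b^*)}\in\chA$. Lastly, \eqref{EqProd} gives $\check\varphi((\widehat b)^*\,\widehat b)=(\widehat b)^*(S^{-1}(b))=\varphi(b^*b)\geq0$.
\end{proof}

\section{The Drinfeld double construction}

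\subsection{The algebra}

Call an ordered pair of homogeneous elements \emph{matched} if the right column of the first degree equals the left column of the second. For $I^2$-partial algebras $X$ and $Y$, let $X\boxtimes Y\subseteq X\otimes Y$ be the span of the matched tensors, graded by the two outer columns. Equivalently, $X\boxtimes Y$ is the tensor product balanced over the base units.

\begin{Lem}\label{LemPQ}
Let $B$ be $A^\circ$ or $\chA$, and put $Z=\bigoplus_{l,p,r,s,t,u}A\dg rstu\otimes B\dg slpt$. Then
\begin{align*}
P&:Z\to B\boxtimes A,& a\otimes\omega&\mapsto a_{(1)}\la\omega\otimes a_{(2)},\\
Q&:Z\to A\boxtimes B,& a\otimes\omega&\mapsto a_{(1)}\otimes\omega\ra a_{(2)}
\end{align*}
are bijective. The map $\tau=QP^{-1}$ preserves degrees, and
\begin{equation}\label{EqTau}
\tau(\omega\otimes a)=a_{(2)}\otimes S^{-1}(a_{(1)})\la\omega\ra a_{(3)},\qquad\tau^{-1}(a\otimes\omega)=a_{(1)}\la\omega\ra S^{-1}(a_{(3)})\otimes a_{(2)} .
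\end{equation}
\end{Lem}

\begin{proof}
The map $P$ is the direct sum of the bijections \eqref{EqCan2} for the modules $V=B\ra\Unit^p_t$, and $Q$ is the direct sum of the bijections \eqref{EqCan3} for the modules $W=\Unit^s_l\la B$. Both send the displayed summand of $Z$ into degree $\dg rlpu$. The formulas follow from the inverses given in Lemma \ref{LemCan}.
\end{proof}

Consider any algebra receiving homomorphisms from $A$ and $A^\circ$ which identify $\Unit^r_t$ with $\chUnit^r_t$. We suppress these homomorphisms from the notation, although they need not be injective. In such an algebra, unmatched products vanish. The relations
\begin{equation}\label{EqRel}
(a_{(1)}\la\omega)\,a_{(2)}=a_{(1)}\,(\omega\ra a_{(2)}),\qquad a\in A,\ \omega\in A^\circ,
\end{equation}
are then equivalent to the relations
\begin{equation}\label{EqRel2}
\omega\,a=a_{(2)}\,\bigl(S^{-1}(a_{(1)})\la\omega\ra a_{(3)}\bigr),\qquad a\in A,\ \omega\in A^\circ .
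\end{equation}
Indeed, for $a\otimes\omega\in Z$ and for matched pairs respectively, this is Lemma \ref{LemPQ}. For all other homogeneous pairs both sides are zero.

\begin{Prop}\label{PropAlg}
Let $D^\circ$ be the universal algebra generated by $A$ and $A^\circ$ with the relations $\Unit^r_t=\chUnit^r_t$ and \eqref{EqRel}. Then multiplication is a bijection $A\boxtimes A^\circ\to D^\circ$. The subspace $D=A\chA$ is an ideal and an $I^2$-partial algebra, and multiplication gives bijections
\begin{equation}\label{EqFact}
A\boxtimes\chA\cong D\cong\chA\boxtimes A .
\end{equation}
\end{Prop}

\begin{proof}
On $A\boxtimes A^\circ$, define $(a\otimes\omega)(b\otimes\chi)=(a\otimes1)\tau(\omega\otimes b)(1\otimes\chi)$. Since $\Delta$ is multiplicative and $S^{-1}$ reverses both product and coproduct, \eqref{EqTau} gives
\begin{align*}
\tau(\omega\otimes ab)&=a_{(2)}b_{(2)}\otimes S^{-1}(b_{(1)})\la\bigl(S^{-1}(a_{(1)})\la\omega\ra a_{(3)}\bigr)\ra b_{(3)},\\
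\tau(\omega\chi\otimes a)&=a_{(3)}\otimes\bigl(S^{-1}(a_{(2)})\la\omega\ra a_{(4)}\bigr)\bigl(S^{-1}(a_{(1)})\la\chi\ra a_{(5)}\bigr).
\end{align*}
In words, $\tau$ can be applied to a product one factor at a time. This is the usual criterion for a twisted tensor product to be associative \cite{CSV95}: both bracketings of $(a\otimes\omega)(b\otimes\chi)(c\otimes\theta)$ are computed by applying $\tau$ to $\omega\otimes b$, to $\chi\otimes c$, and then to the new middle pair.

For $\omega$ and $a$ of degree $\dg rstu$, evaluating $P$ and $Q$ on $\Unit^r_u\otimes\omega$ and on $a\otimes\chUnit^s_t$ shows that
\[
\tau(\omega\otimes\Unit^s_u)=\Unit^r_t\otimes\omega,\qquad\tau(\chUnit^r_t\otimes a)=a\otimes\chUnit^s_u .
\]
So $a\mapsto a\otimes\chUnit^s_u$ and $\omega\mapsto\Unit^r_t\otimes\omega$ are homomorphisms into $A\boxtimes A^\circ$, which agree on the base units and satisfy \eqref{EqRel2}. The induced map $D^\circ\to A\boxtimes A^\circ$ is a left inverse to multiplication, and multiplication is onto by \eqref{EqRel2}.

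Now \eqref{EqFact} follows from Lemma \ref{LemPQ} for $B=\chA$. As $D=A\chA=\chA A$, it is an ideal, and the local units of $\chA$ provide local units for it.
\end{proof}

In \cite{DCK22}, the double is defined inside a larger algebra. Let $\msU$ be the unital convolution algebra of all functionals $\omega$ on $A$ such that $\omega\chUnit^r_t$ and $\chUnit^r_t\omega$ lie in $A^\circ$ for all $r,t$. Let $\msD(A)$ be the universal unital algebra generated by $A$ and $\msU$, with the relations $\Unit^r_t=\chUnit^r_t$ and \eqref{EqRel2} for $\omega\in\msU$. One then puts $\mcD(A)=A\chA\subseteq\msD(A)$.

\begin{Lem}
The natural homomorphism $j:D^\circ\to\msD(A)$ is injective, and so identifies $D$ with $\mcD(A)$.
\end{Lem}

\begin{proof}
Both $A$ and $\msU$ act on $D^\circ\cong A^\circ\boxtimes A$ by left multiplication. For $a\in\Unit^r_tA$, neither side of \eqref{EqRel2} changes when $\omega\in\msU$ is replaced by $\omega\chUnit^r_t=\omega(\Unit_t\blank\Unit_r)\in A^\circ$. We thus obtain an action of $\msD(A)$ on $D^\circ$. Here $j(x)$ acts as left multiplication by $x$, which determines $x$.
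\end{proof}

\subsection{The quantum group structure}

By \eqref{EqFact}, $D$ is a unital left and right module over both $A$ and $\chA$. Multipliers of $A\otimes A$ and of $\chA\otimes\chA$ therefore define multipliers of $D\otimes D$. For functionals $f$ on $A$ and $g$ on $\chA$, let $f\boxtimes g$ be the functional on $D$ with $(f\boxtimes g)(a\omega)=f(a)g(\omega)$ on matched pairs.

\begin{Theorem}\label{TheoDouble}
Let $A$ be an $I$-partial algebraic quantum group of compact type, with faithful left and right invariant functionals $\varphi$ and $\psi$. Then $D=\mcD(A)$ is an $I$-partial algebraic quantum group for
\[
\Delta_D(a\omega)=\Delta(a)\chDelta(\omega),\qquad\varepsilon_D=\varepsilon\boxtimes\check\varepsilon,\qquad S_D(a\omega)=\check S(\omega)S(a),\qquad S_D(\omega a)=S(a)\check S(\omega).
\]
The functionals $\varphi_D=\varphi\boxtimes\check\varphi$ and $\psi_D=\psi\boxtimes\check\psi$ are faithful, and are left and right invariant respectively.
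\end{Theorem}

\begin{proof}
\emph{The coproduct.} By \eqref{EqDualUnit}, $\Delta$ and $\chDelta$ agree on the base units. To see that they respect \eqref{EqRel}, we use this relation once in each leg:
\begin{align*}
\chDelta(a_{(1)}\la\omega)\Delta(a_{(2)})&=(a_{(1)}\la\omega_{(1)})a_{(2)}\otimes\omega_{(2)}a_{(3)}=a_{(1)}(\omega_{(1)}\ra a_{(2)})\otimes\omega_{(2)}a_{(3)}\\
&=a_{(1)}\omega_{(1)}\otimes(a_{(2)}\la\omega_{(2)})a_{(3)}=a_{(1)}\omega_{(1)}\otimes a_{(2)}(\omega_{(2)}\ra a_{(3)})\\
&=\Delta(a_{(1)})\chDelta(\omega\ra a_{(2)}).
\end{align*}
This is to be read after multiplying by $b\otimes\theta$ on the left and by $\chi\otimes c$ on the right, with $b,c\in A$ and $\theta,\chi\in\chA$. Such products determine a multiplier of $D\otimes D$. The first line then involves the finite sums $\omega_{(1)}\otimes\theta\omega_{(2)}$ and $a_{(1)}\otimes a_{(2)}c$, and the other two lines involve the finite sums $\omega_{(1)}\chi\otimes\omega_{(2)}$ and $ba_{(1)}\otimes a_{(2)}$. To pass from the first line to the second, note that $ba_{(1)}\otimes a_{(2)}\otimes a_{(3)}c$ is a finite sum, and that for $d\in A$
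\[
(\omega_{(1)}\ra d)\chi\otimes\theta\omega_{(2)}=\omega_{(1)}\chi\otimes\theta(d\la\omega_{(2)}),
\]
both sides being the functional $x\otimes y\mapsto\theta(y_{(1)})\omega(y_{(2)}dx_{(1)})\chi(x_{(2)})$.

So $\Delta$ and $\chDelta$ define a homomorphism $\Delta_D:D^\circ\to M(D\otimes D)$. Its values on the base units give (H1).

\emph{The canonical maps.} For $y\in D$ we have $\Delta_D(a\omega)(1\otimes y)=a_{(1)}\omega_{(1)}\otimes a_{(2)}\omega_{(2)}y\in D\otimes D$. Writing the first leg as $A\boxtimes\chA$, the canonical map of $D$ is thus the composite
\begin{align*}
\bigoplus_{k,l,u}A\Unit^k_l\otimes\chUnit^k_l\chA\chUnit_u\otimes\Unit_uD&\longrightarrow\bigoplus_{k,l,m}A\Unit^k_l\otimes\chUnit^k_m\chA\otimes\Unit^m_lD\\
&\longrightarrow\bigoplus_{k,m,n}\Unit_nA\Unit^k_m\otimes\chUnit^k_m\chA\otimes\Unit^nD=E(D\otimes D).
\end{align*}
The first arrow is \eqref{EqCan1} for $\chA$ on legs $2$ and $3$, and the second is \eqref{EqCan1} for $A$ on legs $1$ and $3$, both with $V=D$. Hence the composite is bijective. We used only \eqref{EqFact} and the fact that the homomorphism $\Delta_D$ extends $\Delta$ and $\chDelta$. These properties pass to the mirror images, so (H2) holds. Then (H3) holds too, since its two sides are homomorphisms which agree on $A$ and on $\chA$.

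\emph{The counit.} For all functionals $f,g$ and all matched $a,\omega$, we have
\begin{equation}\label{EqSlice}
(\id\otimes(f\boxtimes g))\Delta_D(a\omega)=(\id\otimes f)\Delta(a)\cdot(\id\otimes g)\chDelta(\omega),
\end{equation}
and similarly for slices of the first leg. Indeed, for $b\in A$ and $\chi\in\chA$, consider the finite sum $ba_{(1)}\omega_{(1)}\chi\otimes a_{(2)}\omega_{(2)}$. In it, $a_{(2)},\omega_{(2)}$ are matched exactly when $a_{(1)},\omega_{(1)}$ are, so the unmatched terms contribute to neither side.

The counit identities for $\varepsilon_D$ follow from \eqref{EqSlice}. The support and non-vanishing conditions are inherited from $\varepsilon$ and $\check\varepsilon$. Both $(\check\varepsilon\otimes\varepsilon)P$ and $(\varepsilon\otimes\check\varepsilon)Q$ send $a\otimes\omega$ to $\omega(a)$, so $\varepsilon_D(\omega b)=\check\varepsilon(\omega)\varepsilon(b)$ on matched pairs. If consecutive factors are matched, this gives
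\[
\varepsilon_D(a\omega b\chi)=\varepsilon(a)\varepsilon_D(\omega b)\check\varepsilon(\chi)=\varepsilon_D(a\omega)\varepsilon_D(b\chi),
\]
which proves (H4).

\emph{The antipode.} By \eqref{EqSAct}, the relation \eqref{EqRel} for the pair $S(a),\check S(\omega)$ reads
\[
\check S(\omega\ra a_{(2)})S(a_{(1)})=S(a_{(2)})\check S(a_{(1)}\la\omega).
\]
Also $S$ and $\check S$ agree on the base units. So they define an anti-homomorphism $S_D$ of $D^\circ$, which by \eqref{EqFact} restricts to a bijection of $D$ with the required effect on degrees. For $a\in A\Unit^k_l$, $\omega\in\chUnit^k_l\chA\chUnit_u$ and $y\in D$, we compute
\[
S_D(a_{(1)}\omega_{(1)})a_{(2)}\omega_{(2)}y=\check S(\omega_{(1)})S(a_{(1)})a_{(2)}\omega_{(2)}y=\varepsilon(a)\check S(\omega_{(1)})\Unit_l\omega_{(2)}y=\varepsilon_D(a\omega)\Unit_uy .
\]
The other identity in (H5) is the mirror image of this one.

\emph{The invariant functionals.} The support condition for $\varphi_D$ is inherited. For $a$ of degree $\dg rstu$ and $\omega\in\chUnit^s_u\chA$, formula \eqref{EqSlice} gives
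\[
(\id\otimes\varphi_D)\Delta_D(a\omega)=\varphi(a)\check\varphi(\omega)\Unit^r\Unit^s=\varphi_D(a\omega)\Unit^r,
\]
as $\varphi(a)=0$ unless $r=s$. Both $\varphi$ and $\check\varphi$ are non-zero in each degree $\dg ssss$, the former because it is faithful and $\Unit^s_s\neq0$. The same then holds for $\varphi_D$, which is faithful by Lemma \ref{LemFaith}. The argument for $\psi_D$ is the same, with the legs interchanged.
\end{proof}

\subsection{The $*$-structure}

\begin{Theorem}\label{TheoStar}
Let $A$ be an $I$-partial compact quantum group, with $\varphi$ as in Lemma \ref{LemHaar}. Then $D=\mcD(A)$ is an $I$-partial $*$-algebraic quantum group for
\[
(a\omega)^*=\omega^*a^*,\qquad(\omega a)^*=a^*\omega^*,
\]
and $\varphi_D$ is positive.
\end{Theorem}

\begin{proof}
By \eqref{EqStarAct}, the formal adjoint of the relation \eqref{EqRel2} is
\[
a^*\omega^*=\bigl(a_{(1)}^*\la\omega^*\ra S^{-1}(a_{(3)}^*)\bigr)a_{(2)}^*,
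\]
which holds in $D^\circ$ by the formula for $\tau^{-1}$ in \eqref{EqTau}. So the involutions of $A$ and $A^\circ$ extend to $D^\circ$. The extension fixes the base units and preserves $D$, and $\Delta_D$ respects it because $\Delta$ and $\chDelta$ do.

Define $\Phi:D\to\chA$ by $\Phi(a\omega)=\varphi(a)\omega$ on matched pairs. Then $\Phi$ is right $\chA$-linear, and $\varphi_D=\check\varphi\circ\Phi$. For $a\otimes\omega\in Z$, the left and the right invariance of $\varphi$ give respectively
\[
(\id\otimes\varphi)P(a\otimes\omega)=\varphi(a)\omega=(\varphi\otimes\id)Q(a\otimes\omega).
\]
Hence also $\Phi(\omega a)=\varphi(a)\omega$ on matched pairs, so that $\Phi$ is left $\chA$-linear as well.

The spaces $A\Unit^k_l$ are mutually orthogonal for the inner product $\varphi(a^*b)$. We can thus write any $x\in D$ as $\sum_ia_i\omega_i$, with $a_i\in A\Unit^{k_i}_{l_i}$ orthonormal and $\omega_i\in\chUnit^{k_i}_{l_i}\chA$. By Proposition \ref{PropDualStar},
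\[
\varphi_D(x^*x)=\sum_{i,j}\check\varphi\bigl(\omega_i^*\,\Phi(a_i^*a_j\omega_j)\bigr)=\sum_i\check\varphi(\omega_i^*\omega_i)\geq0.\qedhere
\]
\end{proof}

\end{document}
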